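\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sL}{\mathcal L}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ghks}{\Sigma_2^{\mathrm{GHKS}}}

\begin{document}

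\title{The GHKS fan in degree two via convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulek, Lehn and Liese state that the Gross--Hacking--Keel--Siebert fan for K3 surfaces of degree $2$ has $31$ maximal cones in a Coxeter chamber, forming $17$ orbits. We determine this fan by a short argument that gives inequalities for all its maximal cones, and we find that these numbers must be corrected. The Mori fan of one cusp model has $38$ maximal cones. The GHKS fan is the common refinement of three different such fans. It has $18284$ maximal cones in the chamber, forming $3104$ orbits.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine the fan of the toroidal compactification that Hulek, Lehn and Liese \cite{HLL} attached to K3 surfaces of degree $2$, following the mirror symmetry program of Gross, Hacking, Keel and Siebert \cite{GHKS}. Our argument needs no classification of semistable models. It also shows that the numbers in the main theorem of \cite{HLL} are incorrect.

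A toroidal compactification of the moduli space in degree $2$ is given by an $\mathrm O^+(M)$-invariant fan on the rational closure of the positive cone of
\[
M=U\oplus E_8(-1)^{\oplus2}\oplus\langle-2\rangle .
\]
The chambers of the Weyl group $W$ form one such fan, the Coxeter fan, and the stabilizer of a chamber $V$ is $S_3$. Mirror symmetry \cite{Dol96} identifies $V$ with the nef cone of a K3 surface $X$ over $\C((t))$, the Dolgachev--Nikulin--Voisin (DNV) family. The central fiber of a Kulikov model of $X$ has three components $Y_1,Y_2,Y_3$. The projective $\Q$-factorial models in which only $Y_i$ survives are called cusp models, and their nef cones subdivide $V$ into a fan $\Sigma_{Y_i}$. The \emph{GHKS fan} $\ghks$ consists of the $W$-translates of the coarsest common refinement of these three fans \cite[Definitions~6.16 and~6.19]{HLL}.

According to \cite[Theorem~1.3]{HLL}, the fan $\ghks$ has $31$ maximal cones in $V$, and these form $17$ orbits under $S_3$. \emph{This statement is false, and what we prove is its corrected form.} The number $31$ is obtained there as the number of maximal cones of a single fan $\Sigma_{Y_i}$. The number $17$ is obtained as the number of orbits of \emph{cuspidal cones}, which we may regard as pairs consisting of a component $Y_i$ and a maximal cone of $\Sigma_{Y_i}$. We first correct these two counts.

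\begin{theorem}[See Theorem~\ref{thm:cones} and Corollary~\ref{cor:cuspidal}]\label{thm:A}
Each fan $\Sigma_{Y_i}$ has $38$ maximal cones. For $i=1$ they are the cones of Definition~\ref{def:type}. There are $114$ cuspidal cones, and they form $21$ orbits under $S_3$.
\end{theorem}

This already rules out the number $31$. Moreover, the three fans are different, so their common refinement is much finer than each of them. The corrected main theorem reads as follows.

\begin{theorem}[See Section~\ref{sec:count}]\label{thm:B}
The fan $\ghks$ has $18284$ maximal cones inside the Coxeter chamber $V$. They are rational polyhedral and form $3104$ orbits under $S_3$.
\end{theorem}

Remark~\ref{rem:compare} locates the three places in \cite{HLL} that account for the discrepancy.

\subsection{Strategy of the proof and outline of the paper}
We start from a class on $X$ and write down a model on which it is nef. There are three steps.
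\begin{itemize}
\item In Section~\ref{sec:chamber} we attach to a class $L\in V$ a convex sequence $\ell_0,\dots,\ell_{18}$ that depends linearly on $L$. A general such sequence has one of $38$ shapes. This divides $V$ into $38$ cones.
\item In Sections~\ref{sec:dnv} and~\ref{sec:cuspidal} we show that each of them is the nef cone of a cusp model. The central fiber contains a cycle of rational curves that crosses the double locus three times. We move the crossings by flops and then compute degrees on five curves. Since the $38$ cones cover $V$, there are no other cusp models to exclude.
\item In Section~\ref{sec:count} we count the triples of shapes that occur together. This concerns convex sequences only, and Theorem~\ref{thm:A} does not depend on it.
\end{itemize}

\subsection{Previous work}
The construction of the fan goes back to the unpublished manuscript \cite{GHKS}; we use the version in \cite{HLL}. The analysis in \cite{HLL} rests on the curve structures and projectivity criteria with which Hulek and Liese \cite{HL22} enumerated all projective Kulikov models of $X$. That enumeration was corrected in \cite{DHL26}, and Hulek and Lehn \cite{HL25} have since described the cones of curves of these models and the effect of flops on their Picard groups. We know of no earlier correction of \cite[Theorem~1.3]{HLL} and of no other treatment of it.

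Several of our tools have antecedents. Making a line bundle nef by flops and by twisting with components is Shepherd-Barron's method \cite{SB83}. Models are indexed by triples of integers in \cite[\S7]{HL22}, and divisors trivial on rulings are used to construct cusp models in \cite[\S\S8--9]{HLL}. Our convex sequences are related to the polygons that Alexeev, Engel and Thompson \cite{AET} attach to classes in $V$. Apart from standard facts, the proofs use three published results: the Coxeter diagram of $M$, the description of one model of $X$, and Shepherd-Barron's base point freeness theorem. They use no result of \cite{HLL}.

\subsection*{Notation and terminology}
We put $S=\operatorname{Spec}\C[[t]]$ and $x_+=\max(x,0)$, and $[i,k]$ is an interval of integers. The \emph{slopes} of a sequence $(w_j)$ are the differences $w_j-w_{j-1}$. The sequence is \emph{strictly convex} if they increase strictly. A \emph{general} class is an interior point of $V$ that avoids finitely many hyperplanes, so that no ties occur in the comparisons below.

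\section{The Coxeter chamber}\label{sec:chamber}

In this section we put coordinates on $V$ and define the $38$ cones.

\subsection{Simple roots}
The following description goes back to Vinberg and Nikulin, see \cite[\S4]{AET}. The chamber $V$ lies in the closed positive cone and is cut out by $24$ simple roots of square $-2$. We call them $r_j$ for $j\in\Z/18$ and $t_k$ for $k\in3\Z/18$. The nonzero products of distinct simple roots are
\[
r_j.r_{j+1}=1,\qquad t_k.t_{k+9}=2,\qquad t_k.r_k=1\ \ (k\text{ even}),\qquad t_k.r_k=2,\ \ t_k.t_{k+6}=6\ \ (k\text{ odd}).
\]
We have $\mathrm O^+(M)=W\rtimes S_3$, where $S_3$ acts on the indices by the maps $j\mapsto\pm j+6i$.

\begin{lemma}\label{lem:21}
The chamber $V$ lies in the cone $K$ spanned by $r_0,\dots,r_{17},t_0,t_6,t_{12}$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
t_9+t_0&=r_1+2r_2+3r_3+4r_4+5r_5+6r_6+4r_7+2r_8+3t_6,\\
t_9+r_9&=t_{12}+r_{11}+2(r_{12}+\dots+r_{17}+r_0+\dots+r_6)+r_7+t_6 .
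\end{align*}
Indeed, in each line the two sides are isotropic and orthogonal, hence proportional, and they have the same nonzero product with $r_0$, respectively $r_8$. The first line gives $t_9+t_0-t_6\in K$. Adding its image under $j\mapsto6-j$, we get $t_9+t_{15}\in K$. By symmetry, $t_k+v\in K$ whenever $k$ is odd and $v$ is a simple root with $t_k.v>0$.

The cone $V$ is contained in its dual, so every $L\in V$ is a nonnegative combination of simple roots. Choose one in which the coefficients of $t_3,t_9,t_{15}$ have the least possible sum. If one of these roots $t_k$ occurs, then so does some $v$ with $t_k.v>0$, because $L.t_k\ge0$. Rewriting a small multiple of $t_k+v$ then lowers the sum, a contradiction.
\end{proof}

\subsection{Coordinates}
For real numbers $\delta$ and $y_j$, $j\in\Z/18$, put $s_j=y_j-y_{j-1}$ and
\begin{equation}\label{eq:L}
L=\sum_j(y_j+2\delta)\,r_j+\delta\,(t_0+t_6+t_{12}).
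\end{equation}
Then
\begin{equation}\label{eq:products}
L.r_j=\begin{cases}s_{j+1}-s_j&\text{if }6\nmid j,\\ s_{j+1}-s_j+\delta&\text{if }6\mid j,\end{cases}
\qquad
L.t_k=\begin{cases}y_k&\text{if $k$ is even},\\ 2(y_k+3\delta)&\text{if $k$ is odd}.\end{cases}
\end{equation}
In particular $\sum_jL.r_j=3\delta$. These products determine $\delta$ and the $y_j$, which are therefore coordinates on the $19$-dimensional space $M_\R$. We define
\[
\ell_j=y_j+\delta\cdot\dist(j,[6,12])\qquad(0\le j\le18).
\]
Then $\ell_0=\ell_{18}$, and \eqref{eq:products} gives
\begin{equation}\label{eq:ell}
\begin{gathered}
\ell_{j-1}-2\ell_j+\ell_{j+1}=L.r_j\qquad(1\le j\le17),\\
2\ell_3=L.t_3,\qquad\ell_6=L.t_6,\qquad\ell_{12}=L.t_{12},\qquad2\ell_{15}=L.t_{15}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:convex}
Let $L$ lie in the interior of $V$. Then $\ell$ is strictly convex, and $\ell_j>0$ unless $j$ is an interior point of $[3,6]$, $[6,12]$ or $[12,15]$. Moreover, $s_1>-2\delta$ and $s_6<2\delta$.
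\end{lemma}
\begin{proof}
Convexity and the positivity of $\ell_3,\ell_6,\ell_{12},\ell_{15}$ follow from \eqref{eq:ell}. As $\ell_0=\ell_{18}$, the last slope $s_0+\delta$ of $\ell$ is positive. Now $L.r_0>0$ gives $s_1>-2\delta$. So all slopes of $\ell$ exceed $-3\delta$, while $\ell_0>6\delta>0$. Hence $\ell_1,\ell_2>0$. The remaining claims follow by symmetry.
\end{proof}

\subsection{Types}
Let $w_i,\dots,w_k$ be a strictly convex sequence with positive end values and negative minimum. By convexity, each of the sequences
\begin{equation}\label{eq:quot}
\frac{w_j}{j-i}\qquad\text{and}\qquad\frac{w_j}{k-j}\qquad(i<j<k)
\end{equation}
decreases up to its minimum and then increases. Barring ties, let the minima be attained at $a$ and $b$, respectively. We call $(a,b)$ the \emph{contact pair} of $w$, since the lower tangents from $(i,0)$ and $(k,0)$ touch the graph of $w$ over $a$ and $b$. The first tangent has negative slope and the second has positive slope. So $a\le b$, and the minimum of $w$ is attained in $[a,b]$.

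\begin{lemma}\label{lem:contact}
Every pair $i<a\le b<k$ is the contact pair of a sequence with prescribed positive end values.
\end{lemma}
\begin{proof}
Take a convex piecewise linear function that vanishes at $i$ and $k$ and breaks exactly at $a,a+1,\dots,b$. Add a small positive multiple of $\dist(j,[a,b])^2$, and then raise the two end values.
\end{proof}

\begin{definition}\label{def:type}
Let $L\in V$ be general. If all $\ell_j$ are positive, the \emph{type} of $L$ is the index $p\in[1,17]$ at which $\ell$ is smallest, and we call it \emph{positive}. Otherwise the negative terms of $\ell$ lie in exactly one of the intervals $[3,6]$, $[6,12]$, $[12,15]$. The type of $L$ is then the contact pair $(a,b)$ of $\ell$ on that interval, and we call it \emph{negative}. The closure of the set of classes of type $\theta$ is denoted by $\sigma_\theta$.
\end{definition}

\begin{proposition}\label{prop:38}
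All $17+3+15+3=38$ types occur. The sets $\sigma_\theta$ are rational polyhedral cones of dimension $19$ with disjoint interiors, and they cover $V$.
\end{proposition}
\begin{proof}
Only the first claim needs proof. The $r_j$ are linearly independent, so we can choose $L$ with $L.r_p=1$ and all other $L.r_j$ small and positive. Since $\ell_0=\ell_{18}$, the minimum of $\ell$ is at $p$. Adding a large constant to all $y_j$ gives a class in $V$ of type $p$.

Now let $[i,k]$ be one of the three intervals. The roots $t_i,r_{i+1},\dots,r_{k-1},t_k$ have a negative definite Gram matrix. Starting from a large interior point of $V$, we can therefore lower its products with these roots to any given positive values by adding a nonnegative combination of them. This does not lower its products with the other simple roots. By \eqref{eq:ell}, every strictly convex sequence $\ell_i,\dots,\ell_k$ with positive end values thus occurs, and Lemma~\ref{lem:contact} applies.
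\end{proof}

\section{The DNV family and its cusp models}\label{sec:dnv}

We recall the one model of $X$ that we need, and we prove a criterion for a cone to be the nef cone of a cusp model.

\subsection{The symmetric model}
The surface $X$ is the generic fiber of a projective Kulikov model $\sY\to S$ with the following properties, see \cite[Lemma~2.10, Proposition~2.13, Construction~2.25]{HL22} and \cite[\S2]{HL25}.
\begin{enumerate}
\item The central fiber $\sY_c=Y_1+Y_2+Y_3$ consists of three smooth rational surfaces. The double curves $D_{ij}=Y_i\cap Y_j$ pass through both triple points and are $(-1)$-curves on both sides.
\item Each $Y_i$ contains a chain of smooth rational curves with self-intersections $-1$, $-2$, $-2$, $-2$, $-2$, $-2$, $-1$ joining its two double curves. One more $(-2)$-curve, the \emph{tail}, meets the middle curve of the chain.
\item Line bundles on the $Y_i$ whose degrees agree on the double curves are the restrictions of a line bundle on $\sY$. Moreover, $\Pic(X)\cong M$.
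\end{enumerate}
The cone $\Nef(X)$ is a Weyl chamber, and its simple roots are the classes of the $(-2)$-curves on $X$.

We number the curves of the three chains cyclically as $R_0,\dots,R_{17}$. Here $R_0,R_6,R_{12}$ are the middle curves in $Y_1,Y_2,Y_3$, and $R_3,R_9,R_{15}$ are the unions of the two end curves that meet $D_{12},D_{23},D_{13}$, respectively. The tails are $T_0,T_6,T_{12}$.

\begin{lemma}
The curves $R_j$ and $T_k$ are the central fibers of prime divisors $\sR_j$ and $\sT_k$ on $\sY$. For a suitable identification of $\Nef(X)$ with $V$, these restrict to $r_j$ and $t_k$ on $X$.
\end{lemma}
\begin{proof}
Let $Z$ be one of the $21$ curves. By (3), some line bundle on $\sY$ restricts on each $Y_i$ to the class of the part of $Z$ in $Y_i$. On $X$ it has square $-2$ and positive degree. By Riemann--Roch it has a section, which we may take to be nonzero on $\sY_c$. On each $Y_i$ there is only one nonzero section up to scalars, and it does not vanish identically on a double curve. So our section is nonzero on every $Y_i$ and cuts out $Z$. Its zero divisor is prime, because a single end curve of a chain is not a Cartier divisor on $\sY_c$.

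We obtain $21$ simple roots whose graph is a cycle of length $18$ with three equally spaced tails. Each has product $1$ with another, so none is a $t_k$ with $k$ odd. The claim follows.
\end{proof}

The model $\sY$ is the completion of a projective family over a disc, namely the smoothing of $\sY_c$ along which all line bundles extend \cite[\S5]{FS86}. We perform birational modifications over this disc, shrinking it when necessary. A family that is projective over the disc gives a projective $S$-scheme by base change.

By a \emph{flop} we mean an elementary modification of type I or II \cite{FM83}. Type I blows down a $(-1)$-curve of a component that is not a double curve, and blows up the point where it meets the adjacent component. Type II blows down a double curve that is a $(-1)$-curve on both sides, blows up its two triple points on the third branches, and glues the two exceptional curves. Both are Atiyah flops and produce Kulikov models, possibly non-projective ones. We keep the names of divisors and curves under flops, and we use the usual rule:
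\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{If a divisor has degree $d$ on the flopped curve, then it has degree $-d$ on the new curve, and its degree on a curve meeting the flopped curve transversally in $e$ points increases by $ed$.}
\end{equation}

We will not have to check projectivity, thanks to the following result of Shepherd-Barron \cite[Theorem~2]{SB83}. \emph{If a line bundle on a Kulikov model over a disc is nef on the central fiber and ample on the other fibers, then a positive power of it is relatively base point free.}

\subsection{Cusp models}
A \emph{$Y_i$-cusp model} is a normal $\Q$-factorial scheme $\sY'$, flat and projective over $S$, together with a birational contraction $\sY\dashrightarrow\sY'$ that is an isomorphism on generic fibers and contracts exactly the two components other than $Y_i$. This is a rational cusp model in the sense of \cite[Definition~5.1]{HLL}.

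Restriction to $X$ identifies $\Pic(\sY')_\R$ with $M_\R$. The $Y_i$-cusp models are the small $\Q$-factorial modifications of any one of them. Their nef cones are therefore the maximal cones of its Mori fan, which is by definition $\Sigma_{Y_i}$. (In \cite{HLL} they are intersected with the effective cone. By Lemma~\ref{lem:21} this changes nothing.) Two $Y_i$-cusp models with a common ample class are the Proj of the same ring, so distinct maximal cones have disjoint interiors.

Let $\sX$ be obtained from $\sY$ by flops. Its \emph{test curves} are the double curves and the irreducible curves in $Y_1$ that lie on one of the divisors $\sR_j$ or $\sT_k$.

\begin{proposition}\label{prop:criterion}
Suppose that, for $i=2,3$, the component $Y_i$ of $\sX_c$ is either a plane with line class $g_i$ or a $\PP^1$-bundle with fiber class $g_i$. Suppose also that $Y_1.(g_2+g_3)>0$. Then every $L\in M_\R$ has a unique extension $\sL$ to $\sX$ with $\sL.g_2=\sL.g_3=0$. If
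\[
\sigma=\{L\in V\mid\sL\text{ has nonnegative degree on all test curves}\}
\]
has nonempty interior, then it is the nef cone of a $Y_1$-cusp model.
\end{proposition}
\begin{proof}
The class $g_i$ moves in $Y_i$, so it meets every other prime divisor nonnegatively. By adjunction, $(\sX_c-Y_i).g_i>0$. We claim:
\begin{equation}\label{eq:neg}
\text{if $F=x_2Y_2+x_3Y_3$ satisfies $F.g_2\le0$ and $F.g_3\le0$, then $x_2,x_3\ge0$.}
\end{equation}
Otherwise we may assume $x_2<0$ and $x_2\le x_3$. Both terms of
\[
F.g_2=-x_2\,Y_1.g_2+(x_3-x_2)\,Y_3.g_2
\]
are then nonnegative, so $Y_1.g_2=0$ and $x_3=x_2$. But now $F.g_3=-x_2\,Y_1.g_3>0$, which proves the claim. It follows that the matrix $(Y_i.g_j)_{i,j=2,3}$ is invertible. Two extensions of $L$ differ by a combination of $Y_2$ and $Y_3$, so $\sL$ exists, is unique, and depends linearly on $L$.

Next we show that $\sL$ is nef for $L\in\sigma$. By Lemma~\ref{lem:21} we have $\sL=H+x_2Y_2+x_3Y_3$, where $H$ is a nonnegative combination of the $\sR_j$ and $\sT_k$. Since $H.g_i\ge0$, \eqref{eq:neg} gives $x_2,x_3\ge0$. Thus $\sL|_{Y_1}$ is effective and supported on test curves, on which it is nonnegative. Hence it is nef. For $i=2,3$, the class $\sL|_{Y_i}$ is orthogonal to $g_i$ and so is a multiple of $g_i$. The multiple is nonnegative because $\sL$ is nonnegative on the double curves. Conversely, if $\sL$ is nef, then clearly $L\in\sigma$.

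Let $L$ be a rational interior point of $\sigma$. By Shepherd-Barron's theorem, $\sL$ defines a contraction $\pi\colon\sX\to\sY'$ onto a normal projective family with generic fiber $X$. It contracts $Y_2$ and $Y_3$, so the central fiber of $\sY'$ is the image of $Y_1$. In particular, restriction identifies the class group of $\sY'$ with $\Pic(X)$.

A linear form that is nonnegative on $\sigma$ and vanishes at an interior point is zero. So the contracted curves, and hence $\pi$, do not depend on the choice of $L$. Every such $L$ therefore gives a $\Q$-Cartier class on $\sY'$ with pullback $\sL$. These classes span $M_\Q$. Thus $\sY'$ is $\Q$-factorial and $\pi^*L=\sL$ for all $L$, whence $\Nef(\sY')=\sigma$.
\end{proof}

\section{Cuspidal cones}\label{sec:cuspidal}

The goal of this section is the following result.

\begin{theorem}\label{thm:cones}
The maximal cones of $\Sigma_{Y_1}$ are the $38$ cones $\sigma_\theta$.
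\end{theorem}

For each type $\theta$ we will give a model for which the cone $\sigma$ of Proposition~\ref{prop:criterion} is $\sigma_\theta$. For $L$ as in \eqref{eq:L}, we write its extensions in the form
\[
\sL=\sL_0-mY_2-nY_3,\qquad\sL_0=\sum_j(y_j+2\delta)\sR_j+\delta(\sT_0+\sT_6+\sT_{12}-Y_1).
\]

\subsection{Moving the cuts}
The curve $R_0+\dots+R_{17}$ is a cycle of $21$ smooth rational curves, which we call \emph{pieces}. A piece of $R_j$ gets the \emph{label} $j$. Three nodes of the cycle lie on $D_{12},D_{23},D_{13}$, and we call them the first, second and third \emph{cut}. The two pieces through a cut have the same label, the \emph{position} of the cut. On $\sY$ the positions are $3,9,15$.

By adjunction, a piece through $e$ cuts has self-intersection $e-2$ in its component. So a piece through exactly one cut can be flopped. If its label is $j$, its two neighbors have labels $j$ and $j'=j\pm1$. We give the new piece the label $j'$, and the cut has moved from $j$ to $j'$. For $1\le p_1\le p_2\le p_3\le17$, let $\sY(p_1,p_2,p_3)$ be a model obtained by moving the $i$-th cut monotonically to $p_i$, keeping the three positions in weakly increasing order throughout. Each move blows down on one side of a double curve and blows up on the other. Hence $Y_2$ and $Y_3$ have Picard numbers $p_2-p_1+2$ and $p_3-p_2+2$, and the self-intersections of the double curves are
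\[
\begin{array}{c|ccc}
&\text{on }Y_1&\text{on }Y_2&\text{on }Y_3\\\hline
D_{12}&2-p_1&p_1-4&\\
D_{23}&&8-p_2&p_2-10\\
D_{13}&p_3-16&&14-p_3
\end{array}
\]
Let $E$ and $E'$ be the pieces in $Y_1$ through the first and the third cut.

\begin{lemma}\label{lem:degrees}
On $\sY(p_1,p_2,p_3)$, the class $\sL_0$ has degree $\ell_{p_i}$ on the double curve through the $i$-th cut. It has degree $\ell_{j'}-2\ell_j+\ell_{j''}$ on a piece with label $j\ne0$ whose neighbors have labels $j'$ and $j''$. Consequently,
\begin{align*}
\sL.E&=\ell_{p_1-1}-\ell_{p_1}-m,&\sL.D_{12}&=\ell_{p_1}+(p_1-2)m-2n,\\
\sL.E'&=\ell_{p_3+1}-\ell_{p_3}-n,&\sL.D_{23}&=\ell_{p_2}+(10-p_2)m+(p_2-8)n,\\
&&\sL.D_{13}&=\ell_{p_3}-2m+(16-p_3)n.
\end{align*}
\end{lemma}
\begin{proof}
We first check the degrees of $\sL_0$ on $\sY$. For pieces without a cut this is \eqref{eq:ell}. Further, $\sL_0.D_{12}=y_3+3\delta=\ell_3$ and $\sL_0.D_{23}=y_9=\ell_9$. The two pieces of $R_3$ have degrees $y_2-y_3+\delta=\ell_2-\ell_3$ and $y_4-y_3-\delta=\ell_4-\ell_3$. Those of $R_9$ have degrees $\ell_8-\ell_9$ and $\ell_{10}-\ell_9$. The third cut is symmetric to the first.

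A move from $j$ to $j'$ flops a piece of degree $\ell_{j'}-\ell_j$. By \eqref{eq:rule}, this amount is added to the degrees of its two neighbors and of the double curve, and the new piece has degree $\ell_j-\ell_{j'}$. So the assertion is preserved. The formulas for $\sL$ follow, since $Y_i.D_{ij}$ is the self-intersection of $D_{ij}$ on $Y_j$, while the third component meets $D_{ij}$ twice.
\end{proof}

In two situations we also flop a tail.

\begin{construction}\label{con:tail}
(a) Suppose $p_1=7$. The move of the first cut from $6$ to $7$ has turned $T_6\subset Y_2$ into a $(-1)$-curve through this cut, with $\sL_0.T_6=\ell_6+(\ell_7-\ell_6)=\ell_7$. We flop it into $Y_1$. The old curve $E$ becomes a $(-2)$-curve of degree $\ell_6$, and we pass the name $E$ to the new curve. As $\sL.T_6=\ell_7+m$, we now have
\[
\sL.E=-\ell_7-m,\qquad\sL.D_{12}=2\ell_7+6m-2n.
\]

(b) Suppose $p_2=p_3=5$. In the same way, $T_6$ is a $(-1)$-curve through the second cut, with $\sL_0.T_6=\ell_5$ and $\sL.T_6=\ell_5+m-n$. We flop it into $Y_3$. This turns the piece in $Y_3$ into a $(-1)$-curve of $\sL_0$-degree $\ell_5$, which we flop into $Y_1$. The old curve $E'$ becomes a $(-2)$-curve of degree $\ell_6$, and we pass the name $E'$ to the new curve. Now
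\[
\sL.E'=-\ell_5-n,\qquad\sL.D_{23}=2\ell_5+6m-4n.
\]

In both cases the Picard number of $Y_2$ drops by one and that of $Y_3$ is unchanged.
\end{construction}

Every test curve is the transform of a test curve of $\sY$ or was created by a flop. In all models below, the test curves other than $E$, $E'$ and the double curves are therefore $(-2)$-curves on which $\sL$ has degree $L.r_j$ or $L.t_k$. They impose no condition on $L\in V$, so only five curves matter.

\subsection{Models with dual intersection complex $\mathscr P$}
These are the models in which any two components meet. They account for $29$ types.

For the positive type $p$ we take $\sY(p,p,p)$. The pieces in $Y_2$ and $Y_3$ are fibers $g_2$ and $g_3$ of rulings that have the double curves as sections. By Lemma~\ref{lem:degrees}, $\sL.g_2=2m-n$ and $\sL.g_3=2n-m$. So $m=n=0$.

For a negative type $(a,b)$ with $b\le8$ we take $\sY(a,b,b)$. We then apply Construction~\ref{con:tail}(a) if $a=7$, and Construction~\ref{con:tail}(b) if $b=5$. The surface $Y_3$ is again ruled with sections $D_{23}$ and $D_{13}$, and its fiber $g_3$ satisfies $Y_1.g_3=1$. The condition $\sL.g_3=0$ gives $n=m/2$ and $\sL.D_{13}=\sL.D_{23}$. We put $g_2=D_{12}$ if $b\le5$, and $g_2=D_{23}$ otherwise. For the types $(5,5)$ and $(7,7)$, the surface $Y_2$ has Picard number $1$ and $g_2^2=1$, so $g_2$ is a line. For the other four it has Picard number $2$ and $g_2^2=0$, so $g_2$ is a fiber.

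Thus Proposition~\ref{prop:criterion} applies. Solving $\sL.g_2=0$ for $m$ and substituting, we obtain the following degrees.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cccc}
\theta&m&\sL.E&\sL.E'&\sL.D_{12}&\sL.D_{23}=\sL.D_{13}\\\hline
p&0&\ell_{p-1}-\ell_p&\ell_{p+1}-\ell_p&\ell_p&\ell_p\\
(4,4)&-\ell_4&\ell_3&\ell_5-\frac12\ell_4&0&-3\ell_4\\
(4,5)&-\ell_4&\ell_3&\frac12\ell_4-\ell_5&0&2\ell_5-4\ell_4\\
(5,5)&-\frac12\ell_5&\ell_4-\frac12\ell_5&-\frac34\ell_5&0&0\\
(7,7)&-\frac25\ell_7&-\frac35\ell_7&\ell_8-\frac45\ell_7&0&0\\
(7,8)&-\frac12\ell_8&\frac12\ell_8-\ell_7&\ell_9-\frac34\ell_8&2\ell_7-\frac52\ell_8&0\\
(8,8)&-\frac12\ell_8&\ell_7-\frac12\ell_8&\ell_9-\frac34\ell_8&-\frac32\ell_8&0
\end{array}
\]

For general $L\in V$, the degrees in row $\theta$ are nonnegative if and only if $L$ has type $\theta$. In the first row this follows from convexity. In the other rows the inequalities force $\ell_a<0$, directly if $a=b$ and by combining two of them if $a<b$. The entry $\ell_3$ is always positive. Each remaining entry compares two consecutive terms of one of the sequences \eqref{eq:quot}, which here are
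\[
(\ell_4,\tfrac12\ell_5),\quad(\tfrac12\ell_4,\ell_5)\qquad\text{and}\qquad
(\ell_7,\tfrac12\ell_8,\tfrac13\ell_9,\dots),\quad(\tfrac15\ell_7,\tfrac14\ell_8,\tfrac13\ell_9,\dots).
\]
Since each of these has only one local minimum, and the first index of a contact pair is at most the second, the comparisons say exactly that the contact pair is $(a,b)$. Hence $\sigma=\sigma_\theta$ in every row.

The six types with $a\ge10$ follow by the symmetry $j\mapsto18-j$, which exchanges the roles of $Y_2$ and $Y_3$.

\subsection{Models with dual intersection complex $\mathscr T$}
The nine types $(a,b)$ with $7\le a\le9\le b\le11$ remain. We start from $\sY(a,9,b)$, apply Construction~\ref{con:tail}(a) if $a=7$, and apply its mirror image if $b=11$. The curve $D_{23}$ is a $(-1)$-curve on both sides, of degree $d=\ell_9+m+n$. We flop it. Now $Y_2$ and $Y_3$ are disjoint, and $Y_1$ meets itself along a new double curve $D_{11}$ of degree $-d$. The degrees of $D_{12}$ and $D_{13}$ increase by $2d$.

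Let $g_i$ be the image of the piece with label $9$ in $Y_i$. If $a=9$, then $Y_2$ has Picard number $1$, $g_2^2=1$, and $\sL.g_2=(2m-n)+d=\ell_9+3m$. If $a<9$, then $Y_2$ has Picard number $2$, $g_2^2=0$, and $\sL.g_2=(\ell_8-\ell_9+m-n)+d=\ell_8+2m$. The mirror statements hold for $Y_3$, so Proposition~\ref{prop:criterion} applies. We obtain
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc}
a&m&\sL.E&\sL.D_{12}\\\hline
7&-\frac12\ell_8&\frac12\ell_8-\ell_7&2\,L.r_8\\
8&-\frac12\ell_8&\ell_7-\frac12\ell_8&2\ell_9-3\ell_8\\
9&-\frac13\ell_9&\ell_8-\frac23\ell_9&0
\end{array}
\qquad\qquad
\begin{array}{c|c}
&\sL.D_{11}\\\hline
a=9=b&-\frac13\ell_9\\
a<9=b&\frac12\ell_8-\frac23\ell_9\\
a<9<b&\frac12\,L.r_9
\end{array}
\]
together with the mirror images of these tables.

Let $L\in V$ be general. The degrees on $E$ and $D_{12}$ are nonnegative if and only if $a$ is the index of the smallest of $\ell_7,\frac12\ell_8,\frac13\ell_9$. Those on $E'$ and $D_{13}$ are nonnegative if and only if $b$ is the index of the smallest of $\frac13\ell_9,\frac12\ell_{10},\ell_{11}$. Assume both conditions.
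\begin{itemize}
\item If $a=9=b$, then $D_{11}$ adds the condition $\ell_9<0$.
\item If $a<9=b$, it adds $\frac13\ell_9<\frac14\ell_8$. Since $\frac12\ell_8<\frac13\ell_9$, this forces $\ell_9<0$. The case $a=9<b$ is symmetric.
\item If $a<9<b$, it adds nothing, and $2\ell_9<\ell_8+\ell_{10}<\frac43\ell_9$ forces $\ell_9<0$.
\end{itemize}
In each case the conditions say that $L$ has type $(a,b)$. So again $\sigma=\sigma_{(a,b)}$.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
By Propositions~\ref{prop:38} and~\ref{prop:criterion} and the computations above, each $\sigma_\theta$ is the nef cone of a $Y_1$-cusp model. These cones cover $V$. So the ample cone of any $Y_1$-cusp model meets the interior of some $\sigma_\theta$, and its nef cone equals $\sigma_\theta$.
\end{proof}

\begin{corollary}\label{cor:cuspidal}
The group $S_3$ permutes the fans $\Sigma_{Y_1},\Sigma_{Y_2},\Sigma_{Y_3}$. There are $114$ cuspidal cones, and they form $21$ orbits.
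\end{corollary}
\begin{proof}
Shifting all indices by $6$ or $12$ gives Theorem~\ref{thm:cones} for $Y_2$ and $Y_3$. The stabilizer of $Y_1$ is generated by $j\mapsto18-j$, which fixes exactly the types $9$, $(7,11)$, $(8,10)$, $(9,9)$. So there are $(38+4)/2=21$ orbits.
\end{proof}

\section{Counting cones}\label{sec:count}

It remains to pass to the common refinement. We normalize $\delta=1$. By \eqref{eq:products}, the interior of $V$ then consists of the $18$-periodic sequences $y$ such that
\begin{equation}\label{eq:V}
z_j:=s_j+\Big\lfloor\frac{j-1}6\Big\rfloor\ \text{ increases strictly},\qquad y_0,y_6,y_{12}>0,\qquad y_3,y_9,y_{15}>-3.
\end{equation}
For each of the \emph{arcs} $A=[0,6]$, $B=[6,12]$, $C=[12,18]$ put $\ell^I_j=y_j+\dist(j,I)$, where $I$ is the arc and $\dist(j,I)\le6$. Thus $\ell^B=\ell$, and the slopes of $\ell^A,\ell^B,\ell^C$ are $z_j$, $z_j-1$, $z_j-2$. Definition~\ref{def:type}, with shifted indices, assigns a type to each arc. By Theorem~\ref{thm:cones}, the maximal cones of $\ghks$ in $V$ are rational polyhedral and correspond bijectively to the triples of types that occur for general $y$. In this section a \emph{triple} is one that occurs.

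We call an arc $I$ \emph{left}, \emph{central} or \emph{right} if the minimum of $\ell^I$ is attained to the left of $I$, in $I$, or to its right. This depends only on its type. There are $7$ positive and $15$ negative central types. We write $\iota$ for the reflection $j\mapsto6-j$, which preserves $A$ and exchanges $B$ and $C$. The \emph{rotation} is $j\mapsto j+6$.

\subsection{Positive triples and central triples}

\begin{lemma}\label{lem:positive}
There are $1076$ triples of positive types. Of these, $10$ are fixed by $\iota$ and $5$ by the rotation.
\end{lemma}
\begin{proof}
We may add a large constant to $y$, so only $z$ matters. It is an arbitrary strictly increasing sequence with $z_{j+18}=z_j+3$ and $z_1+\dots+z_{18}=18$. The three types $p_A\le p_B\le p_C\le p_A+18$ are the last indices at which $z_j$ is less than $0,1,2$. They determine all $\lfloor z_j\rfloor$, and
\[
\lfloor z_1\rfloor+\dots+\lfloor z_{18}\rfloor=36-(p_A+p_B+p_C).
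\]
The fractional parts can have any sum strictly between $0$ and $18$. So these types occur together if and only if $19\le p_A+p_B+p_C\le35$.

There are $\binom{20}2=190$ choices for the gaps $p_B-p_A$, $p_C-p_B$, $p_A+18-p_C$. They determine $p_A+p_B+p_C$ modulo $3$. The residue is $0$ exactly when the three gaps are congruent modulo $3$, which happens in $28+21+15=64$ cases. The interval $[19,35]$ contains five numbers of residue $0$ and six of each other residue. This gives $6\cdot190-64=1076$ triples.

A triple is fixed by $\iota$ when $p_A=3$ and $p_C=24-p_B$, which allows $3\le p_B\le12$. It is fixed by the rotation when all gaps equal $6$.
\end{proof}

\begin{lemma}\label{lem:central}
There are $22^3-7^3=10305$ triples of central types that are not all positive. Of these, $81$ are fixed by $\iota$ and $15$ by the rotation.
\end{lemma}
\begin{proof}
On a single arc, a central type can be realized with arbitrary positive end values, by Lemma~\ref{lem:contact} if it is negative. The only exceptions are the two types with the minimum at an end, which require that end value to be the smaller one. At most two of our three types are exceptional, so suitable $y_0,y_6,y_{12}$ exist. After multiplication by a small positive number, $y$ satisfies \eqref{eq:V} and all arcs are central. So all the combinations occur. Four central types of $A$ are symmetric, and one of these is positive. Hence $\iota$ fixes $4\cdot22-7=81$ triples.
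\end{proof}

\subsection{The remaining triples}
The arc $B$ is left if and only if $s_6>1$. In that case $s_7,\dots,s_{12}>0$, so $y$ is positive on $B$ and $A$ is not right. As $y$ is periodic, the three arcs cannot all be left. Hence every triple not yet counted is carried by $S_3$ to one in which
\begin{equation}\label{eq:normal}
\text{$A$ is central, $B$ is left, and some type is negative.}
\end{equation}
The element of $S_3$ that does this is unique up to $\iota$ if $C$ ends up right, and unique otherwise. The arc $C$ is right if and only if $s_1<-1$.

Under \eqref{eq:normal}, the types of $A$ and $B$ depend only on $y_0,\dots,y_6$. If $A$ has type $(a,b)$, we denote the slopes of its two tangents by $-\rho=y_a/a$ and $\tau=-y_b/(6-b)$. Thus
\begin{equation}\label{eq:tangents}
y_j\ge\max\big(-\rho j,\ \tau(j-6)\big)\quad(j\in A),\qquad\text{and in particular}\quad\rho\ge\tau(6-b)/b .
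\end{equation}

\begin{lemma}\label{lem:pairs}
Suppose that $A$ has the central type $(a,b)$ and that $B$ is left. Then one of the following holds.
\begin{enumerate}
\item $\tau<1$, and $B$ has type $6-u$ with $1\le u\le6-b$.
\item $\tau>1$, and $B$ has type $(c,b)$ with $\max(a,4)\le c\le b$.
\end{enumerate}
Conversely, for any such indices, the following sequence $y^0$ on $A$ is a limit of strictly convex sequences with positive end values that give $A$ and $B$ these types:
\begin{enumerate}
\item $y^0_j=\max(-\rho j,\tau(j-6))+(1-\tau)(j-6+u)_++\lambda(v-j)_+$, with $\rho=\tau(6-b)/b$;
\item $y^0_j=\max(-\rho j,j-6)+\lambda(v-j)_+$, with $\rho=(6-c)/c$.
\end{enumerate}
Here $0<\tau<\tau_b:=\min(1,b/(6-b))$, $1\le v\le a$ and $\lambda\ge0$ are arbitrary.
\end{lemma}
\begin{proof}
For $j<6$ in $A$ we have $\ell^B_j/(6-j)=y_j/(6-j)+1$. This is smallest at $b$, where it equals $1-\tau$. If $\tau<1$, then $B$ is positive, and its type is at least $b$ because $s_b\le\tau<1$. If $\tau>1$, then $B$ has a type $(c,b)$ with $c\ge4$. If moreover $a=5$, then $\tau<s_6<2$ by Lemma~\ref{lem:convex}. So $\ell^B_4>2-\frac45\tau>0$, and $c=5$.

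For the converse, add to $y^0$ a small positive multiple of a sequence $w$ with contact pair $(a,b)$. The quotients \eqref{eq:quot} of $y^0$ are also minimal at $a$ and $b$, so the sum has contact pair $(a,b)$. In case (1) we get $s_{6-u}<1<s_{7-u}$, since $w$ increases after $b$. In case (2) we get $\ell^B_b<0$. If $c=5$, then $\ell^B_4>0$. If $c=4$ and $b=5$, then $(\ell^B_4,\ell^B_5)$ is a positive multiple of $(w_4,w_5)$, and $w_4<\frac45w_5<\frac12w_5$ because $a\le4$. So $B$ has type $(c,b)$.
\end{proof}

\begin{lemma}\label{lem:right}
There are $149$ triples satisfying \eqref{eq:normal} with $C$ right. Of these, $9$ are fixed by $\iota$.
\end{lemma}
\begin{proof}
Here $y$ is positive on $B\cup C$, so $A$ has a negative type $(a,b)$. By the mirror image of Lemma~\ref{lem:pairs}, the type of $C$ is either $18+v$ with $1\le v\le a$, or $(18+a,18+c')$ with $a\le c'\le\min(b,2)$. The candidates are as follows.
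\begin{itemize}
\item $B$ and $C$ are positive and $1\le v\le a\le b\le6-u\le5$. There are $\binom84=70$ of these, and $6$ are symmetric.
\item $B$ is negative, $C$ is positive, and $1\le v\le a\le c\le b\le5$ with $c\ge4$. There are $10+10+15=35$ of these, and $35$ mirror images.
\item $B$ and $C$ are negative, $1\le a\le c'\le2$ and $4\le c\le b\le5$. There are $9$ of these, and $3$ are symmetric.
\end{itemize}
Those of the first two kinds are realized on $A$ by the sequences in the proof of Lemma~\ref{lem:pairs} with $\lambda=1-\rho$, for which $s_v<-1<s_{v+1}$. For the third kind, perturb in the same way the sequence that equals $-j$ on $[0,c']$, equals $j-6$ on $[c,6]$, and is linear in between.

In the limit $s_1=-1$ and $s_6=1$, so $|y_0-y_6|\le4$. We can therefore extend these sequences to solutions of \eqref{eq:V} whose slopes are close to $(y_0-y_6+5)/12$ on $B$ and close to $(y_0-y_6-5)/12$ on $C$.
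\end{proof}

\begin{lemma}\label{lem:notright}
There are $1076$ triples satisfying \eqref{eq:normal} with $C$ not right.
\end{lemma}
\begin{proof}
Now $s_1>-1$. Since $y$ is positive on $B$, the type of $C$ is either $12+i$ with $-5\le i\le6$, or $(12+i,12+k)$ with $1\le i\le k\le5$. On $[6,18]$ the sequence $\ell^C$ runs from $y_6+6$ to $y_0$ with slopes greater than $-1$. So $\ell^C_{12+i}>y_6-i$, and hence
\begin{equation}\label{eq:C}
i>y_6-y_0\ \text{ if $C$ is positive},\qquad i>y_6\ \text{ if $C$ is negative}.
\end{equation}

Conversely, let $y^0$ be a limit of sequences on $A$ that give $A$ and $B$ prescribed types. Suppose that $y^0$ satisfies $s_1>-1$, $s_6=1$ and \eqref{eq:C}, and in the negative case also $y^0_0=0$. We extend an approximating sequence by
\[
\ell^C_j=\kappa\,(12+i-j)_++y_0w_j\qquad(6\le j\le18),
\]
where $w$ is strictly convex with $w_{18}=1$, and $\kappa$ is determined by $\ell^C_6=y_6+6$. In the positive case we take $w$ nearly constant with minimum at $12+i$. In the negative case we fix $w$ with contact pair $(12+i,12+k)$ on $C$. Either way $y_0w$ is nearly constant, and $\kappa$ is close to $(y^0_6-y^0_0+6)/(6+i)$, which lies strictly between $0$ and $1$. So \eqref{eq:V} holds, $A$ is central, and $C$ has the required type.

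For given types of $A$ and $B$, let $\mu$ and $\nu$ be the infima of $y_6-y_0$ and of $y_6$. We now compute them and check that they are approached by limits $y^0$ as above. It follows that $C$ can have exactly
\begin{equation}\label{eq:numbers}
6-\lfloor\mu\rfloor\ \text{ positive types}\qquad\text{and}\qquad\binom{6-\lfloor\nu\rfloor}2\ \text{ negative types}.
\end{equation}

Suppose first that $A$ is positive. Then $B$ has a positive type $p\in[1,5]$, the type of $A$ lies in $[0,p]$, and $C$ must be negative, so only $\nu$ is needed. We have $y_6>6-p$. For each type of $A$, the sequence $y^0_j=(j-p)_+$ is a limit: add a small multiple of a positive strictly convex sequence of that type. So $\nu=6-p$, and this case contributes $\sum_{p=1}^5(p+1)\binom p2=105$ triples.

Now let $A$ have type $(a,b)$. From $s_1>-1$ we get $0<y_0<y_a+a=a(1-\rho)$. In case (1) of Lemma~\ref{lem:pairs}, this and \eqref{eq:tangents} give $\tau<\tau_b$ and
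\[
y_6>y_{6-u}+u\ge u(1-\tau),\qquad y_0<a\big(1-\tau(6-b)/b\big).
\]
In case (2) we have $-\rho c\le y_c<c-6$, and so
\[
y_6>0,\qquad y_0<a\big(1-(6-c)/c\big).
\]
The sequences $y^0$ of Lemma~\ref{lem:pairs} with $v=a$ show that these bounds are sharp: take $\lambda=0$ for $\nu$, and let $\lambda$ increase to $1-\rho$ for $\mu$. In case (1) the bounds are linear in $\tau$, so it suffices to evaluate them at $0$ and $\tau_b$. The result is the following table. Its last two columns are the sums of the numbers \eqref{eq:numbers} over the indicated ranges of positive integers $a,u$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|cc|cc}
\text{type of }A&\text{type of }B&\text{range}&\mu&\nu&C\text{ positive}&C\text{ negative}\\\hline
(a,1)&6-u&a\le1,\ u\le5&\min(u-a,\frac45u)&\frac45u&20&35\\
(a,2)&6-u&a\le2,\ u\le4&\min(u-a,\frac12u)&\frac12u&42&82\\
(a,3)&6-u&a\le3,\ u\le3&\min(u-a,0)&0&58&135\\
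(a,4)&6-u&a\le4,\ u\le2&\min(u-a,-\frac12a)&0&61&120\\
(a,5)&6-u&a\le5,\ u\le1&\min(u-a,-\frac45a)&0&44&75\\
(a,4)&(4,4)&a\le4&-\frac12a&0&30&60\\
(a,5)&(4,5)&a\le4&-\frac12a&0&30&60\\
(a,5)&(5,5)&a\le5&-\frac45a&0&44&75
\end{array}
\]
The total is $105+329+642=1076$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:positive}, \ref{lem:central}, \ref{lem:right} and~\ref{lem:notright}, the number of maximal cones in $V$ is
\[
1076+10305+3\cdot149+6\cdot1076=18284 .
\]
A reflection fixes $10+81+9=100$ of them, and an element of order three fixes $5+15=20$. By Burnside's lemma there are $(18284+3\cdot100+2\cdot20)/6=3104$ orbits.
\end{proof}

\begin{remark}\label{rem:compare}
The count in \cite{HLL} agrees with ours on the $17$ positive types and on the types $(4,4)$, $(4,5)$, $(7,8)$, $(8,8)$ and their mirror images. It differs in three places.
\begin{enumerate}
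\item Two models of class $\mathscr P$ with a component $\PP^2$ appear in the proof of \cite[Proposition~8.14]{HLL}. They are our types $(7,7)$ and $(5,5)$. Only one is counted in the proof of \cite[Theorem~10.5]{HLL}. This loses two cones of $\Sigma_{Y_1}$ and one orbit.
\item In \cite[Proposition~10.3]{HLL}, models of class $\mathscr T$ are distinguished only by the self-intersections of their double curves. This identifies our cases $a=7$ and $a=8$, in which $Y_2$ is the Hirzebruch surface $\mathbb F_2$ and $\mathbb F_1$, respectively. It leaves four cones in three orbits instead of nine cones in six orbits. Together with (1), this explains the numbers $31=38-2-5$ and $17=21-1-3$.
\item It is asserted in \cite[Proposition~6.26]{HLL} that $\Sigma_{Y_1}=\Sigma_{Y_2}=\Sigma_{Y_3}$. The argument given there shows only that $S_3$ permutes these fans. They are different by Lemma~\ref{lem:central}.
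\end{enumerate}
\end{remark}

\begin{thebibliography}{DHL26}

\bibitem[AET23]{AET} V.~Alexeev, P.~Engel, and A.~Thompson, \emph{Stable pair compactification of moduli of K3 surfaces of degree 2}, J. Reine Angew. Math. \textbf{799} (2023), 1--56. arXiv:1903.09742.

\bibitem[Dol96]{Dol96} I.~Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

\bibitem[DHL26]{DHL26} M.~Dutour Sikiri\'c, K.~Hulek, and C.~Lehn, \emph{Corrigendum to ``The Mori fan of the Dolgachev--Nikulin--Voisin family in genus 2'' by K.~Hulek and C.~Liese}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article~17. arXiv:2505.02104.

\bibitem[FM83]{FM83} R.~Friedman and D.~R. Morrison (eds.), \emph{The birational geometry of degenerations}, Progr. Math. \textbf{29}, Birkh\"auser, 1983.

\bibitem[FS86]{FS86} R.~Friedman and F.~Scattone, \emph{Type III degenerations of K3 surfaces}, Invent. Math. \textbf{83} (1986), 1--39.

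\bibitem[GHKS]{GHKS} M.~Gross, P.~Hacking, S.~Keel, and B.~Siebert, \emph{Theta functions for K3 surfaces}, unpublished manuscript, cited after \cite{HLL}.

\bibitem[HLe25]{HL25} K.~Hulek and C.~Lehn, \emph{Combinatorial K3 surfaces and the Mori fan of the Dolgachev--Nikulin--Voisin family in degree 2}, 2025. arXiv:2505.03963.

\bibitem[HLL20]{HLL} K.~Hulek, C.~Lehn, and C.~Liese, \emph{On the GHKS compactification of the moduli space of K3 surfaces of degree two}, October 2020. arXiv:2010.06922.

\bibitem[HLi22]{HL22} K.~Hulek and C.~Liese, \emph{The Mori fan of the Dolgachev--Nikulin--Voisin family in genus 2}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022). arXiv:1911.06862. Numbering as in the published version.

\bibitem[SB83]{SB83} N.~I. Shepherd-Barron, \emph{Extending polarizations on families of K3 surfaces}, in \cite{FM83}, 135--171.

\end{thebibliography}
\end{document}
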